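# Stability of Strongly Nonlinear Excited States of the Fractional Nonlinear Schrödinger Equation under Harmonic Confinement

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study excited states of the one-dimensional cubic fractional nonlinear Schrödinger (fNLS) equation in a harmonic trap, for fractional order $\alpha\in(1,2)$ and large frequency $|\Omega|$. In the focusing regime we prove that, for every $\alpha$ and every $n$, a spectrally stable state with exactly $n$ nodes exists at all sufficiently negative $\Omega$. In the defocusing regime we prove the opposite when $\alpha$ is below an explicit value $\alpha_*\approx1.81$. Every excited state with at most $n$ nodes is then unstable at all sufficiently large $\Omega$. The growth rate is of order $\Omega$, and the number of real unstable eigenvalues tends to infinity. Instability also holds, with no bound on the nodes, for excited states whose mass is a sufficiently large fraction of the ground-state mass.

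> Computations on the first two excited states of the trapped fNLS equation suggest that an attractive nonlinearity is less favorable to stability than a repulsive one. Such computations cover finitely many modes and a bounded range of frequencies. This paper treats all modes analytically in the strongly nonlinear limit and finds the reverse ordering. Attraction produces stable chains of out-of-phase bright solitons. Repulsion produces dark solitons, whose slowly decaying tails destabilize the state unless the fractional order is close to two.

## I. Introduction

The fNLS equation describes waves with the dispersion law $|k|^\alpha$. It originates in fractional quantum mechanics [1] and has an optical realization [2]. In a harmonic trap, its stationary states are usually classified by their number of nodes $n$.

For $\alpha=2$, Zezyulin *et al.* [3] examined the stability of trapped excited states. Pelinovsky [4] and Coles *et al.* [5] described their defocusing large-density limit, and D'Aprile and Pistoia [6] constructed focusing sign-changing clusters. For $\alpha<2$, Frank and Lenzmann [7] proved uniqueness and nondegeneracy of the free soliton. Stanislavova and Stefanov [8] proved stability of trapped normalized ground states, and Dávila *et al.* [9] constructed positive multi-peak states. Decker *et al.* [10] recently computed untrapped soliton pairs, which they found only for $\alpha>2$.

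The closest work is that of Kusdiantara *et al.* [11], who computed the stability of the trapped modes $n=0,1,2$. They found that the stability windows of excited states break up as $\alpha$ decreases, and concluded that focusing states are the more fragile ones. They left an analytical treatment open, and we are not aware of a later one.

Their diagrams raise two questions. Do the focusing instabilities persist as the nonlinearity grows? Does the robustness of defocusing states persist? We show that stable focusing states with any number of nodes exist at all large $|\Omega|$. We also show that, for $\alpha<\alpha_*$, no defocusing excited state with a given number of nodes stays stable. This range contains the values $\alpha=1.1$ and $1.5$ studied in detail in [11].

The focusing proof must control the long-range interactions of all pairs of solitons, whose signs compete. We do this with the hypermetric inequality of metric geometry [12]. The defocusing proof uses a Birman–Schwinger version of the Grillakis–Jones instability criterion [13], which needs information near only one dark soliton.

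Section II gives the model and the results, and Section III the tools. Section IV describes the stationary states, and Section V determines their stability. Section VI lists what remains open.

## II. Mathematical Model

Let $1<\alpha<2$, $p=1+\alpha\in(2,3)$, and $A=(-\partial_x^2)^{\alpha/2}$, so that
$$
\langle Af,f\rangle=\frac{c_\alpha}{2}\iint\frac{|f(x)-f(y)|^2}{|x-y|^{p}}\,dx\,dy,\qquad c_\alpha=\frac{\Gamma(p)}{\pi}\sin\frac{\pi\alpha}{2}.\tag{1}
$$
We consider
$$
i\partial_t\psi=A\psi+x^2\psi-\sigma|\psi|^2\psi,
$$
with $\sigma=+1$ (focusing) or $\sigma=-1$ (defocusing). A stationary state is a solution $e^{-i\Omega t}\Phi(x)$ with real $\Phi\in\Sigma=\{f\in H^{\alpha/2}:xf\in L^2\}$. Such profiles are smooth and vanish at infinity. The mass is $Q=\int\Phi^2$, and $Q_0(\Omega)$ is the mass of the positive defocusing ground state.

For $\sigma\Omega<0$, put $\Phi(x)=|\Omega|^{1/2}u(y)$ with $y=|\Omega|^{1/\alpha}x$. Then
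$$
Au+Vu+\sigma(u-u^3)=0,\qquad V=\frac{y^2}{R^2},\qquad R=|\Omega|^{1/2+1/\alpha}.\tag{2}
$$
The linearized eigenvalue problem is
$$
\lambda a=L_-b,\qquad \lambda b=-L_+a,\tag{3}
$$
where $L_-=A+V+\sigma(1-u^2)$ and $L_+=A+V+\sigma(1-3u^2)$. Its spectrum is discrete, and the eigenvalues in the original time variable are $|\Omega|\lambda$. The state is *spectrally stable* if they all lie on the imaginary axis.

**Theorem 1 (focusing).** *Let $1<\alpha<2$ and $n\ge1$. For every sufficiently negative $\Omega$ there is a spectrally stable stationary state with parity $(-1)^n$ and exactly $n$ zeros, all simple.*

For the defocusing regime, define
$$
\kappa_\alpha=\frac{2\Gamma(\alpha)}{\pi}\sin\frac{\pi\alpha}{2},\qquad
\Lambda_\alpha=\frac{\Gamma(p/2)^2}{\pi}\Big(1-\sin\frac{\pi\alpha}{2}\Big).
$$
In the logarithmic derivative of $\kappa_\alpha/\Lambda_\alpha$, the Gamma factors contribute at most $\pi^2/12$ and the trigonometric factors at most $-\pi/2$. The ratio therefore decreases from $\infty$ to $0$ on $(1,2)$, and it equals $1$ at a unique $\alpha_*$. Values of $\Gamma$ give $1.80<\alpha_*<1.82$.

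**Theorem 2 (defocusing).** *Let $1<\alpha<\alpha_*$ and $n,k\ge1$. There are $\gamma,\delta,\Omega_0>0$ with the following property. Let $\Omega\ge\Omega_0$, and let $\Phi$ be any sign-changing stationary state such that*

*(a) $\Phi$ changes sign at most $n$ times, or*

*(b) $Q\ge(1-\delta)Q_0(\Omega)$.*

*Then the linearization at $\Phi$ has at least $k$ real eigenvalues larger than $\gamma\Omega$, counted with multiplicity.*

In particular, Theorem 2 covers the trapped dark soliton, which is the mode $n=1$.

Below, $\|\cdot\|$ is the $L^2$ norm and $\langle y\rangle=(1+y^2)^{1/2}$. We set $\|f\|_R^2=\langle(A+1+V)f,f\rangle$ and write $\|\cdot\|_*$ for the dual norm. Asymptotic statements refer to $R\to\infty$, and constants are independent of $R$.

## III. Analytical Methods

### A. Free profiles and localization

We use three known results.

1. The kernel of $(A+1)^{-1}$ is [14]
$$
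g(y)=\frac{\sin(\pi\alpha/2)}{\pi}\int_0^\infty\frac{t^\alpha e^{-t|y|}}{|1+t^\alpha e^{i\pi\alpha/2}|^2}\,dt .
$$
Hence $0<g\lesssim\langle y\rangle^{-p}$ and $g'\in L^1$. As $y\to+\infty$, $g\sim c_\alpha y^{-p}$ and $g'\sim-pc_\alpha y^{-p-1}$.

2. The equation $A\varphi+\varphi=\varphi^3$ has a positive even solution $\varphi\in H^\infty$ with $\varphi\asymp\langle y\rangle^{-p}$. The operator $A+1-3\varphi^2$ has exactly one negative eigenvalue, and its kernel is spanned by $\varphi'$. The operator $A+1-\varphi^2$ is nonnegative, with kernel spanned by $\varphi$ [7].

3. The equation $AK=K-K^3$ has an odd increasing solution with $K(\pm\infty)=\pm1$, called the kink [15].

Put $m_1=\int\varphi=\int\varphi^3$ and $m_2=\int\varphi^2$. The identity $\varphi=g*\varphi^3$ gives $\varphi\sim c_\alpha m_1|y|^{-p}$ and, by induction, $|\varphi^{(j)}|\lesssim\langle y\rangle^{-p}$.

Let $\Theta$ be real with $|\Theta|\lesssim1$ and $|\Theta'|\lesssim1/d$. Equation (1) gives the standard localization formula [16]
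$$
\langle A\Theta f,\Theta f\rangle=\langle Af,\Theta^2f\rangle+T(f,f),\tag{4}
$$
for real $f$, where
$$
T(f,h)=\frac{c_\alpha}{2}\iint\frac{(\Theta(x)-\Theta(y))^2}{|x-y|^p}f(x)h(y)\,dx\,dy .
$$
Since $\int(\Theta(x)-\Theta(y))^2|x-y|^{-p}dx\lesssim d^{1-p}$, the Cauchy–Schwarz inequality yields
$$
|T(f,h)|\lesssim d^{1-p}\|f\|\|h\|,\qquad \|[A,\Theta]f\|_*\lesssim d^{(1-p)/2}\|f\|_R .\tag{5}
$$

### B. An inequality for alternating sums

For $z_1<\dots<z_N$ and $\theta\in\mathbb R^N$, let
$$
S_t(\theta)=\sum_{i<j}(-1)^{j-i+1}\frac{(\theta_i-\theta_j)^2}{(z_j-z_i)^t}.
$$

**Lemma 3.** *If $t>1$, then $S_t(\theta)>0$ for every configuration $z$ and every nonconstant $\theta$.*

*Proof.* We first show that $S_1\ge0$. Let $N$ be odd and $v\in\mathbb R^N$, and put $k(x)=\sum_{v_i<x}(-1)^{i-1}$. The signs sum to $1$ and $k$ is an integer, so
$$
D(v):=\sum_{i<j}(-1)^{j-i+1}|v_i-v_j|=\int k(k-1)\,dx\ge0 .
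$$
This is the hypermetric inequality for the line [12]. For $v=z$ we have $k\in\{0,1\}$, so $D(z)=0$.

For $h>0$,
$$
\frac{a^2}{h}=\frac12\int_{\mathbb R}\big(|a-\tau h|+|a+\tau h|-2|\tau|h\big)\,d\tau .
$$
Summing over pairs gives $S_1(\theta)=\frac12\int[D(\theta-\tau z)+D(\theta+\tau z)]\,d\tau\ge0$. For even $N$, add a point and send it to $+\infty$.

Next, for $s>0$,
$$
(z_j-z_i)^{-s}=s(s+1)\iint_{x<z_i,\ x'>z_j}(x'-x)^{-s-2}\,dx\,dx'.\tag{6}
$$
With $s=t-1$, this writes $S_t$ as a positive mixture of the sums $S_1$ formed from the points in the windows $(x,x')$. These points are consecutive, so each sum is nonnegative. Windows containing only $z_i$ and $z_{i+1}$ contribute a positive amount if $\theta_i\ne\theta_{i+1}$. ∎

On the set $z_1<\dots<z_N$, consider
$$
\mathcal E(z)=\frac{m_2}{2}\sum_jz_j^2+c_\alpha m_1^2\sum_{i<j}\frac{(-1)^{j-i+1}}{(z_j-z_i)^p}.
$$
Its Hessian is $m_2|\theta|^2+c_\alpha m_1^2p(p+1)S_{p+2}(\theta)$, so $\mathcal E$ is strictly convex. In a window with $l$ points, the signs $(-1)^{j-i+1}$ sum to $\lfloor l/2\rfloor$. By (6), the alternating sum in $\mathcal E$ is therefore at least $\max_i(z_{i+1}-z_i)^{-p}$. Thus $\mathcal E$ has a unique minimizer $z^*$, and uniqueness gives $z^*_{N+1-j}=-z^*_j$.

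### C. Counting real eigenvalues

Let $\sigma=-1$. Evaluating (2) at an extremum shows that $|u|\le1$. Set $H=A+V-1+2u^2$, so that $L_\pm=H\pm u^2$.

**Lemma 4.** *Let $\lambda_0>0$. Suppose that*
$$
\langle H(H^2+\lambda_0^2)^{-1}uf,uf\rangle>\|f\|^2\tag{7}
$$
*for all nonzero $f$ in a $k$-dimensional subspace of $L^2$. Then (3) has at least $k$ real eigenvalues larger than $\lambda_0$, counted with multiplicity.*

*Proof.* Problem (3) reads $(\mathcal D_\lambda+u^2)(a,b)^{\mathsf T}=0$, where
$$
\mathcal D_\lambda=\begin{pmatrix}H&\lambda\\ \lambda&-H\end{pmatrix},\qquad \mathcal D_\lambda^{-1}=\mathcal D_\lambda(H^2+\lambda^2)^{-1}.
$$
For $\lambda>0$, the operator $B_\lambda=u\mathcal D_\lambda^{-1}u$ is compact, self-adjoint and norm continuous, with norm at most $1/\lambda$. Testing with $(0,f)$ shows that $B_{\lambda_0}$ has at least $k$ eigenvalues below $-1$. Each of them reaches $-1$ at some $\lambda>\lambda_0$. At such a point, $\mathcal D_\lambda^{-1}u$ maps $\ker(1+B_\lambda)$ injectively to solutions of (3). ∎

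## IV. Stationary States

### A. Focusing profiles

Let $\sigma=1$, $N=n+1$ and $s_j=(-1)^{N-j}$. Define
$$
d=R^{2/(p+2)},\qquad \mu=d^{-p},\qquad \nu=d^{-p-2}=R^{-2},\qquad \varepsilon=d^{1/2-p}.
$$
We construct a critical point of $J(u)=\frac12\|u\|_R^2-\frac14\int u^4$ by a Lyapunov–Schmidt reduction, as in [9].

Let $10r_0$ be the smallest gap of $z^*$, and consider configurations with $|z_j-z_j^*|\le r_0$. Take a smooth even cutoff $\chi$, supported in $[-1,1]$ and equal to $1$ near $0$. Put
$$
q=\chi\Big(\frac{\cdot}{r_0d}\Big)\varphi,\qquad \xi_j=dz_j,\qquad q_j=q(\cdot-\xi_j),\qquad U=\sum_js_jq_j .
$$
The $q_j$ have disjoint supports, on which $V,V'=O(\mu)$. Since $\|q-\varphi\|_{H^3}\lesssim\varepsilon$ and $\langle Aq_i,q_j\rangle=-c_\alpha\iint q_i(x)q_j(y)|x-y|^{-p}$ for $i\neq j$, we obtain
$$
\|J'(U)\|_{H^1}\lesssim\varepsilon,\qquad J(U)=C_R+\mu\,\mathcal E(z)+o(\mu).\tag{8}
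$$
These estimates are uniform in $z$, and $C_R$ does not depend on $z$.

**Lemma 5.** *Form $L_\pm$ with any real $u$ such that $\|u-U\|_\infty\to0$. There is $c>0$ such that, for large $R$:*

*(i) $L_-$ has exactly $N$ eigenvalues below $c$. They tend to $0$, and their spectral subspace is $o(1)$-close to $\operatorname{span}\{q_j\}$.*

*(ii) $L_+$ has exactly $2N$ eigenvalues below $c$. Of these, $N$ lie below $-c$. The others tend to $0$, and their spectral subspace is $o(1)$-close to $\operatorname{span}\{q_j'\}$.*

*Proof.* Take the eigenfunctions of the free operators with nonpositive eigenvalue, cut them off as above, and translate them to the $\xi_j$. They are almost orthogonal approximate eigenfunctions, and they produce the listed eigenvalues.

To exclude others, apply (4) and (5) to a partition $\sum\Theta_j^2=1$ at scale $d$, with $\Theta_j=1$ on $\operatorname{supp}q_j$, and drop $V\ge0$. This bounds $\langle L_\pm f,f\rangle$ from below by the sum of the translated free forms at $\Theta_jf$, up to $o(1)\|f\|^2$. That sum is coercive under $N$ linear conditions for $L_-$ and $2N$ for $L_+$. ∎

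The operators $L_\pm-(A+1+V)$ are uniformly bounded, so these spectral gaps also give uniform bounds in $\|\cdot\|_R$ and $\|\cdot\|_*$.

**Proposition 6.** *For large $R$, Eq. (2) has a solution $u=U+w$ of parity $(-1)^n$, with $z\to z^*$ and $\|w\|_R+\|w'\|_R\lesssim\varepsilon$.*

*Proof.* By Lemma 5, $J''(U)$ is uniformly invertible on the $L^2$-orthogonal complement of the $q_j'$. The contraction principle gives a unique small $w(z)$ in this complement with $J'(U+w)=\sum\gamma_jq_j'$. It is $C^1$ in $z$ and satisfies $\|w\|_R\lesssim\varepsilon$. Hence $J(U+w)=J(U)+O(\varepsilon^2)$, where $\varepsilon^2=o(\mu)$.

Minimize $J(U+w)$ over the symmetric configurations. By (8), the minimum point tends to $z^*$ and is interior. Reflection invariance makes it a critical point among all configurations. Differentiating $\langle w,q_i'\rangle=0$ shows that
$$
\langle q_i',\partial_{\xi_j}(U+w)\rangle=-s_j\|q'\|^2\delta_{ij}+O(\varepsilon).
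$$
This matrix is invertible, so all $\gamma_j$ vanish. The parity follows from the uniqueness of $w$.

Finally, $(A+1+V)w=-J'(U)+(3U^2+3Uw+w^2)w$. Take a difference quotient of this equation and test it with the difference quotient $w_t$ of $w$. Using $|V'|=2\sqrt V/R$, we get $\|w_t\|_R\lesssim\varepsilon+\|w_t\|$. Splitting into low and high frequencies bounds $\|w_t\|$ by $C\|w\|$ plus an arbitrarily small multiple of $\|w_t\|_R$. Thus $\|w'\|_R\lesssim\varepsilon$. ∎

### B. Number of nodes

**Proposition 7.** *For large $R$, this solution has exactly $n$ zeros, all simple.*

*Proof.* Put $W=\sum_j\langle y-\xi_j\rangle^{-p}$, $\varphi_j=\varphi(\cdot-\xi_j)$ and $\ell=(z_N^*+1)d$.

*The interval $[-\ell,\ell]$.* Kato's inequality gives $(A+1)|u|\le|u|^3$. Also $u^2\le\frac12$ outside intervals of fixed length about the $\xi_j$. Inverting $A+\frac12$ therefore gives $|u|\lesssim W$.

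Write $u=g*f$ with $f=u^3-Vu$. The preceding bound implies
$$
\Big|f-\sum_js_j\varphi_j^3\Big|\le o(1)W+Cd^{-2p}.
$$
It also implies $f=O(d^{-2p})$ at distances $\gtrsim d$ from all centers. Since $g*W\lesssim W$, we have $u=\sum s_j\varphi_j+o(W)$ on $[-\ell,\ell]$. In particular, $s_ju>0$ within $r_1d$ of $\xi_j$, for a small fixed $r_1$.

On the rest of the interval,
$$
d^pu(dz)\to Z(z):=c_\alpha m_1\sum_js_j|z-z_j^*|^{-p}\quad\text{in }C^1 .
$$
For the derivative, use $u'=g'*f$. The parts of $f$ within $r_1d/2$ of the centers give the limit, by the asymptotics of $g'$. The remainder contributes $O(d^{-2p})=o(d^{-p-1})$.

On $(z_j^*,z_{j+1}^*)$, the function $-s_jZ'$ consists of two alternating sums with decreasing terms and positive first terms. So $Z$ has exactly one zero there, and it is simple. Similarly, $Z\neq0$ outside $[z_1^*,z_N^*]$. Hence $u$ has exactly $n$ zeros in $[-\ell,\ell]$, all simple, and $u>0$ on $[\xi_N,\ell]$.

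*The tails.* Let $I(x)=\int_x^\ell u=\sum s_j\int_x^\infty\varphi_j+o(1)$. Then $I\ge-o(1)$ on $[-\ell,\ell]$, $I\ge m_1/3$ on $[\xi_{N-1},\xi_N]$, and $I\ge0$ on $[\xi_N,\ell]$. Moreover, $I(-\ell)$ is $0$ for odd $u$ and $m_1+o(1)$ for even $u$. For every $y>\ell$ it follows that
$$
\int_{-\ell}^{\ell}\frac{u(x)\,dx}{(y-x)^p}=\frac{I(-\ell)}{(y+\ell)^p}+p\int_{-\ell}^{\ell}\frac{I(x)\,dx}{(y-x)^{p+1}}>0,\tag{9}
$$
because the last kernel increases with $x$.

Suppose $u$ is not positive on $[\ell,\infty)$. It then attains its minimum over this set at some $y>\ell$, with $u(y)\le0$. For either parity, $u(-x)-u(y)\ge-(u(x)-u(y))$ when $x>\ell$. Thus the region $|x|>\ell$ contributes a nonnegative amount to
$$
-Au(y)=c_\alpha\int\frac{u(x)-u(y)}{|x-y|^p}\,dx .
$$
By (9), $-Au(y)>0$. This contradicts $-Au(y)=(1+V-u^2)u(y)\le0$. Parity settles the left tail. ∎

### C. Defocusing profiles

Let $\sigma=-1$. We show that every state in Theorem 2 contains a kink.

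For large $R$, minimizing the energy gives a positive solution $\eta$ of (2), and $\mathcal L=A+V-1+\eta^2$ is nonnegative. Kato's inequality gives $\mathcal L(|u|-\eta)\le(\eta^2-u^2)|u|$ for any solution $u$. Testing with $(|u|-\eta)_+$ yields $|u|\le\eta$.

A finite-energy solution of $Av+Vv=\rho v-mv^3$, with $V=y^2/R^2$ or $V=0$, satisfies
$$
\langle Av,v\rangle+\int(Vv^2+mv^4)=\rho\int v^2,\qquad
\alpha\langle Av,v\rangle+\frac m2\int v^4=2\int Vv^2 .\tag{10}
$$
The first identity comes from testing with $v$. For the second, vary $v$ along the flow of $y\chi(y/l)$, change variables in (1), let $l\to\infty$, and use the first. Dominated convergence applies because these vector fields are uniformly Lipschitz.

For solutions of (2), eliminating $\langle Au,u\rangle$ gives
$$
\alpha\int u^2=(\alpha+2)\int Vu^2+\big(\alpha-\tfrac12\big)\int u^4 .\tag{11}
$$
Hence $\int Vu^2\le\frac12\int u^2$. At least one third of the mass thus lies in the interval $\mathcal C=\{V\le3/4\}$.

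Given points $y_R\in\mathcal C$, interior regularity provides a subsequence along which, locally smoothly,
$$
1-V(y_R+y)\to\rho\in[\tfrac14,1],\qquad u(y_R+y)\to\rho^{1/2}Y(\rho^{1/\alpha}y),\qquad AY=Y-Y^3.\tag{12}
$$
The maximum principle, applied to limits of translates, gives $|Y|\le1$. If $|Y|=1$ at one point, then $Y$ is constant.

For $u=\eta$, the limit also satisfies $A-(1-Y^2)\ge0$. Testing with $\chi(y/l)$, whose kinetic energy is $O(l^{1-\alpha})$, forces $Y^2=1$. Therefore
$$
\eta^2=1-V+o(1)\quad\text{uniformly on }\mathcal C.\tag{13}
$$

**Proposition 8.** *Consider sign-changing solutions with $R\to\infty$. Suppose their number of sign changes is bounded, or $\|u\|/\|\eta\|\to1$. Then, along a subsequence and up to the symmetries $y\mapsto-y$ and $u\mapsto-u$, (12) holds with $Y=K$ for suitable centers $y_R$.*

*Proof.* Let $r=u^2/(1-V)$ on $\mathcal C$.

*Step 1: $r$ stays away from $1$ somewhere.* Subtracting (11) for $u$ from (11) for $\eta$ gives
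$$
\int(\eta^2-u^2)\Big[\alpha-(\alpha+2)V-\big(\alpha-\tfrac12\big)(\eta^2+u^2)\Big]dy=0 .
$$
The first factor is nonnegative and not identically zero, so the bracket is nonnegative at some point. There $V<1/2$, and (13) gives $(2\alpha-1)u^2\le1-5V+o(1)$. Thus $\min_{\mathcal C}r\le(2\alpha-1)^{-1}+o(1)$.

*Step 2: $\max_{\mathcal C}r\to1$.* Suppose instead that $r\le1-c$ along a subsequence. By (13) and the lower bound on the mass of $\eta$ in $\mathcal C$, this is incompatible with $\|u\|/\|\eta\|\to1$. It remains to treat a bounded number of sign changes.

Set $v=u/\|u\|$. By (10), $v$ is bounded in $H^{\alpha/2}$ and hence in $L^\infty$. It solves $Av=(1-V-u^2)v$, and the coefficient is at least $c/4$ on $\mathcal C$.

Divide $\mathcal C$ into boundedly many intervals on which $v$ has one sign. On each interval longer than $2$, test the equation with a cutoff that equals $1$ except within unit distance of the ends. Take this cutoff to be a difference of translates of a fixed smooth step. Applying $A$ to that step gives an integrable function, since $\alpha>1$. It follows that $\int_{\mathcal C}|v|\lesssim1$.

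As $\int_{\mathcal C}v^2\ge1/3$, there are points of $\mathcal C$ where $|v|\gtrsim1$. In particular $\|u\|\lesssim1$. Translating to these points gives a nonzero limit in $H^{\alpha/2}$ that solves $Av=\rho v-mv^3$ with $m\ge0$. This contradicts the second identity in (10) with $V=0$.

*Step 3: a limit with a plateau.* Fix $\tau\in((2\alpha-1)^{-1},1)$. Start from a maximum point of $r$, and let $y_R$ be the nearest point of $\mathcal C$ with $r=\tau$. Limits centered at the maximum point are constant, so the distance between the two points tends to infinity.

Up to symmetries, the limit at $y_R$ therefore satisfies $Y(0)=\sqrt\tau$ and $Y\ge\sqrt\tau$ on $(0,\infty)$. A limit of translates of $Y$ attains $l_0=\liminf_{y\to+\infty}Y>0$ as its minimum. Hence $l_0-l_0^3\le0$, and $Y(+\infty)=1$.

*Step 4: identification of the limit.* We use the sliding method [15,17]. Put $K_t=K(\cdot-t)$. If $K_t-Y$ is positive somewhere, it attains a positive maximum, where $K_t-K_t^3>Y-Y^3$. The function $s-s^3$ decreases on each half-line $\pm s\ge1/\sqrt3$. So $Y<1/\sqrt3$ and $K_t>-1/\sqrt3$ at the maximum point, which must lie in $[t-C,C]$.

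Thus $K_t\le Y$ for large $t$. The infimum $t_0$ of such $t$ is finite because $Y\not\equiv1$. Letting $t\uparrow t_0$ produces a point where $K_{t_0}$ touches $Y$ from below. The strong maximum principle gives $Y=K_{t_0}$, and a bounded shift of $y_R$ gives $Y=K$. ∎

## V. Spectrum Analysis

### A. Stability in the focusing regime

Let $u$ be the solution of Proposition 6. We use the exact relations
$$
L_-u=0,\qquad L_+u'=-V'u .
$$
Choose a smooth partition of unity $\chi_1,\dots,\chi_N$, with $\chi_j=1$ within $3r_0$ of $z_j^*$ and $\chi_j'$ compactly supported. Put $\Theta(y)=\sum\theta_j\chi_j(y/d)$. As $\theta$ varies, we obtain the $N$-dimensional spaces $E=\{\Theta u\}$ and $F=\{\Theta u'\}$. Note that $u\in E$.

**Lemma 9.** *Uniformly for real $\theta$ with $|\theta|=1$, and with $S_t$ evaluated at $z^*$,*
$$
\begin{aligned}
\langle L_-\Theta u,\Theta u\rangle&=-\mu\big[c_\alpha m_1^2S_p(\theta)+o(1)\big],\\
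\langle L_+\Theta u',\Theta u'\rangle&=\nu\big[m_2+c_\alpha m_1^2p(p+1)S_{p+2}(\theta)+o(1)\big].
\end{aligned}
$$
*Moreover, $\|L_-\Theta u\|_*=o(\sqrt\mu)$ and $\|L_+\Theta u'\|_*=o(\sqrt\nu)$.*

*Proof.* By (4), the two forms equal $T(u,u)$ and $T(u',u')+\frac12\int(V'\Theta^2)'u^2$. The last term is $\nu\int(\Theta^2+2y\Theta\Theta')u^2=\nu(m_2+o(1))$.

Since $\Theta=\theta_j$ on $\operatorname{supp}q_j$,
$$
T(U,U)=c_\alpha\sum_{i<j}s_is_j(\theta_i-\theta_j)^2\iint\frac{q_i(x)q_j(y)}{|x-y|^p}\,dx\,dy .
$$
This gives the term with $S_p$. In $T(U',U')$, integration by parts replaces the kernel by $-p(p+1)|x-y|^{-p-2}$, which gives the term with $S_{p+2}$.

To estimate the errors, let $f$ be $q_j$ or $q_j'$. Then $[A,\Theta]f=(\theta_j-\Theta)Af$ and $T(f,h)=-\frac12\langle(\theta_j-\Theta)^2Af,h\rangle$. On the set $\{\Theta\ne\theta_j\}$, the $L^2$ norms of $Aq_j$ and $Aq_j'$ are $O(\varepsilon)$ and $O(\varepsilon/d)$. With (5) and Proposition 6, this gives
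$$
\begin{aligned}
|T(u,u)-T(U,U)|&\lesssim\varepsilon^2=o(\mu),\\
|T(u',u')-T(U',U')|&\lesssim\varepsilon^2/d=d^{-2p}=o(\nu),\\
\|L_-\Theta u\|_*&\lesssim\varepsilon=o(\sqrt\mu),\\
\|L_+\Theta u'\|_*&\lesssim\varepsilon/d+d^{(1-p)/2}\varepsilon+\|V'u\|=o(\sqrt\nu).
\end{aligned}
$$
Here we used $p>2$ and $\|V'u\|=2\sqrt\nu\,\|\sqrt Vu\|=o(\sqrt\nu)$. ∎

We now complexify $E$ and $F$ and draw two consequences.

*The operator $L_-$.* Write $e\in E$ as $\beta u+\tilde e$ with $\tilde e\perp u$. The coefficients of $\tilde e$ satisfy $\sum\theta_j=o(|\theta|)$. Lemmas 3, 5 and 9 give, for $h\perp E$,
$$
-\langle L_-e,e\rangle\asymp\mu\|\tilde e\|^2,\qquad
\|L_-e\|_*=o(\sqrt\mu)\|\tilde e\|,\qquad
\langle L_-h,h\rangle\asymp\|h\|_R^2 .\tag{14}
$$

*The operator $L_+$.* Let $\Pi$ be the spectral projection for its $N$ small eigenvalues. For $f\in F$,
$$
\|(1-\Pi)f\|_R\lesssim\|L_+f\|_*=o(\sqrt\nu)\|f\| .
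$$
By Lemmas 3 and 9, these eigenvalues are therefore positive and comparable to $\nu$. So $G=L_+^{-1}$ exists. Write $G=G_0+G_1$ with $G_0=\Pi G\ge0$. The part $G_1$ is uniformly bounded and has exactly $N$ negative eigenvalues. We claim that, for $e\in E$,
$$
\|\Pi e\|=o(\sqrt\nu)\|e\|,\qquad \langle G_1e,e\rangle\le-c\|e\|^2 .\tag{15}
$$

The first estimate follows from the bound on $(1-\Pi)f$ and from
$$
\langle\Theta u,\tilde\Theta u'\rangle=-\tfrac12\int(\Theta\tilde\Theta)'w^2=O(\varepsilon^2/d).
$$
For the second, let $P=\varphi/2+y\varphi'/\alpha\in H^2$. This function is even, and scaling gives $(A+1-3\varphi^2)P=-\varphi$. Its cut-off translates $P_j$ satisfy $L_+P_j=-q_j+o(1)$ and $\Pi P_j=o(1)$. Hence $G_1q_j=-P_j+o(1)$. The claim follows because $\langle P,\varphi\rangle=(\alpha-1)m_2/(2\alpha)>0$.

*Proof of Theorem 1.* By Propositions 6 and 7, only stability remains. Suppose (3) has an eigenvalue with $\operatorname{Re}\lambda\ne0$. Then $b\neq0$ and
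$$
L_-b=\zeta Gb,\qquad \zeta=-\lambda^2\notin[0,\infty).\tag{16}
$$

*Case 1: $\zeta<0$.* By (14) and (15), the form of $L_-+|\zeta|G$ is negative definite on $E$. Let
$$
E'=\{f\in\Sigma:\langle G_1f,e\rangle=0\text{ for all }e\in E\}.
$$
Then $\Sigma=E\oplus E'$. Since $E$ exhausts the negative index of $G_1$, we have $G\ge G_1\ge0$ on $E'$.

If $f=e+h\in E'$ with $h\perp E$, then (15) gives $\|e\|\lesssim\|h\|$. By (14), $L_-$ is thus positive definite on $E'$. A Hermitian form that is negative definite on one subspace and positive definite on a complement has no kernel. This contradicts (16).

*Case 2: $\zeta\notin\mathbb R$.* Pairing (16) with $b$ gives $\langle L_-b,b\rangle=\langle Gb,b\rangle=0$. Write $b=e+h$ with $e=\beta u+\tilde e\in E$ and $h\perp E$. The first equality and (14) imply
$$
\|h\|_R\asymp\sqrt\mu\,\|\tilde e\| .\tag{17}
$$
We may therefore normalize $\|e\|=1$, and then $h=o(1)$. The second equality and (15) give $\langle G_0b,b\rangle\asymp1$. Hence
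$$
\|\Pi b\|\asymp\sqrt\nu,\qquad \|G_0b\|\asymp\nu^{-1/2},\qquad \|\Pi h\|\lesssim\sqrt\nu .
$$

By (14) and (17), $\|L_-b\|_*\lesssim\|h\|_R$. Our norms are uniformly equivalent on the range of $\Pi$, so $\|Gb\|_*\gtrsim\nu^{-1/2}$. Equation (16) then gives $|\zeta|\lesssim\sqrt\nu\,\|h\|_R$. Pairing (16) with $h$ yields
$$
\|h\|_R^2\lesssim|\zeta|\big(\|G_0b\|\|\Pi h\|+\|h\|\big)\lesssim\sqrt\nu\,\|h\|_R .
$$
By (17), $\|\tilde e\|\lesssim\sqrt{\nu/\mu}=1/d$. Thus $b=\beta u+o(1)$ with $|\beta|\asymp1$.

Finally, pair (16) with $u$. Since $L_-u=0$ and $\|\Pi u\|=o(\sqrt\nu)$,
$$
0=\langle Gb,u\rangle=\beta\langle G_1u,u\rangle+o(1),
$$
which contradicts (15). ∎

### B. Instability in the defocusing regime

The tail of the kink acts as an attractive potential $\kappa_\alpha|y|^{-\alpha}$. We compare it with the fractional Hardy constant $\Lambda_\alpha$, using the classical ground-state substitution (see [18]).

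**Lemma 10.** *If $\alpha<\alpha_*$, then $A-1+K^2$ is negative definite on subspaces of $C_c^\infty(\mathbb R\setminus\{0\})$ of arbitrarily large dimension.*

*Proof.* Let $v(y)=|y|^{(\alpha-1)/2}f(\log|y|)$ with real $f\in C_c^\infty(\mathbb R)$. Put $\omega(t)=|2\sinh\frac t2|^{-p}+(2\cosh\frac t2)^{-p}$. Changing variables in (1) gives $\int|y|^{-\alpha}v^2=2\|f\|^2$ and
$$
\langle Av,v\rangle=c_\alpha\iint(f(s)-f(t))^2\omega(s-t)\,ds\,dt+2\Lambda_\alpha\|f\|^2 .
$$
The constant comes from the Beta integral
$$
\int_{\mathbb R}\Big(\cosh\frac{(\alpha-1)t}{2}-1\Big)\omega(t)\,dt=\frac{\Gamma(p/2)^2}{\Gamma(p)}\Big(\frac1{\sin(\pi\alpha/2)}-1\Big)=\frac{\Lambda_\alpha}{c_\alpha}.
$$
The double integral is at most $C\|f'\|^2$, and $\kappa_\alpha>\Lambda_\alpha$. Dilating $f$ therefore gives subspaces of any finite dimension on which $A-\kappa_\alpha|y|^{-\alpha}$ is negative definite. Fix one of them.

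Let $K^l(y)=K(ly)$. As $l\to\infty$, $K^l\to\operatorname{sgn}$ boundedly, and $A\operatorname{sgn}=\kappa_\alpha|y|^{-\alpha}\operatorname{sgn}$ away from $0$. Since $1-K^2\ge\operatorname{sgn}\cdot AK$,
$$
l^\alpha\int\big(1-(K^l)^2\big)v^2\ \ge\ \int K^l\,A(\operatorname{sgn}\cdot v^2)\ \longrightarrow\ \kappa_\alpha\int|y|^{-\alpha}v^2 .
$$
The convergence is uniform on the unit sphere of the fixed subspace. For large $l$, the functions $v(\cdot/l)$ form the required subspace. ∎

*Proof of Theorem 2.* We first establish (7) for the kink. The operator $H_\infty=A-1+2K^2$ has essential spectrum $[1,\infty)$, so its nonpositive spectral subspace is finite dimensional. By Lemma 10, there is a $k$-dimensional space of functions $v$ such that both $v$ and $K^2v$ are orthogonal to that subspace and
$$
0<\langle H_\infty v,v\rangle<\|Kv\|^2\qquad(v\neq0).
$$
The Cauchy–Schwarz inequality on the positive spectral subspace gives
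$$
\langle H_\infty^{-1}K^2v,K^2v\rangle\ge\frac{\|Kv\|^4}{\langle H_\infty v,v\rangle}>\|Kv\|^2 .
$$
For a small $\lambda_0>0$, inequality (7) therefore holds with $(H,u)$ replaced by $(H_\infty,K)$, on the space of functions $f=Kv$. Set $\gamma=\lambda_0/4$.

If no $\delta$ and $\Omega_0$ work for this $\gamma$, there is a sequence of counterexamples to which Proposition 8 applies. Translate by $y_R$ and rescale by the limiting value $\rho$, which divides the eigenvalues by $\rho$. The profiles then converge to $K$ boundedly and locally uniformly.

The corresponding operators $H$ converge to $H_\infty$ on its core $C_c^\infty$, and hence in the strong resolvent sense. So $uH(H^2+\lambda_0^2)^{-1}u$ converges strongly, and (7) holds on the same finite-dimensional space for large $R$. Lemma 4 gives $k$ real eigenvalues of (3) above $\rho\lambda_0\ge\gamma$. In the original variables they exceed $\gamma\Omega$, a contradiction. ∎

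## VI. Conclusions

For $1<\alpha<\alpha_*$, any fixed $n\ge1$ and all large $|\Omega|$, the focusing equation has a spectrally stable state with $n$ nodes, while the defocusing equation has none. The focusing statement holds on the whole range $1<\alpha<2$. These results are compatible with the computations of [11] on a bounded frequency range, but they show that the ordering inferred there reverses at strong nonlinearity. The defocusing growth rate has the optimal order: the linearization is a skew-adjoint operator plus a term of norm $\|\Phi\|_\infty^2\le\Omega$.

Several points are not settled here. The frequency thresholds are not explicit, and Theorem 1 concerns spectral stability only. Its states have the parity and node count of the $n$th linear mode, but we have not proved that they lie on the branch bifurcating from that mode. The defocusing range $\alpha_*\le\alpha<2$, where Lemma 10 does not apply, requires a separate analysis.
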